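\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\title{A Short Proof of the Characterisation of\\
  Eventually Strongly Positive Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spb}{s}
\DeclareMathOperator{\repart}{Re}
\DeclareMathOperator{\impart}{Im}
\newcommand{\gbd}{\omega_0}
\newcommand{\sper}{\sigma_{\mathrm{per}}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\phdot}{\mathord{\,\cdot\,}}

\begin{document}
\maketitle

\begin{abstract}
  Daners, Gl\"uck and Kennedy characterised the individually eventually
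  strongly positive semigroups on a space of continuous functions in
  terms of the resolvent, the leading eigenvectors and the spectral
  projection of the generator. We give a short and self-contained proof
  of their theorem. A monotonicity argument for two scalar functions
  produces a strongly positive invariant functional, and testing
  periodic orbits against this functional gives the remaining
  Perron--Frobenius properties. No result on positive semigroups is
  used, and the peripheral spectrum need not be assumed finite.
\end{abstract}

\section{Introduction}
\label{sec:introduction}
A solution of a linear evolution equation with positive initial value
may change sign for a while and then become positive for good. This
happens for some fourth order parabolic problems, for
Dirichlet-to-Neumann operators and for delay equations. A general theory
of the phenomenon was initiated by Daners, Gl\"uck and Kennedy
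\cite{DGK1}, whose main theorem describes it in spectral terms. The
purpose of this note is to prove that theorem from first principles.

To state it we fix some notation. Let $K$ be a non-empty compact
Hausdorff space, let $E=C(K)$ consist of the complex-valued continuous
functions on $K$, and let $E_\bbR$ consist of the real-valued ones. For
$f\in E_\bbR$ we write $f>0$ if $f\geq 0$ and $f\neq 0$. We write
$f\gg 0$, and call $f$ \emph{strongly positive}, if $f(x)>0$ for all
$x\in K$. Such functions form an open convex cone in $E_\bbR$. For a
bounded operator $T$, the notation $T\gg 0$ means that $Tf\gg 0$ for all
$f>0$. For $\varphi\in E'$, the notation $\varphi\gg 0$ means that
$\langle\varphi,f\rangle>0$ for all $f>0$.

A $C_0$-semigroup $(e^{tA})_{t\geq 0}$ on $E$ is \emph{real} if it
leaves $E_\bbR$ invariant. A real semigroup is \emph{individually
  eventually strongly positive} if for each $f>0$ we have
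$e^{tA}f\gg 0$ from some time on, where this time may depend on $f$. The
resolvent, the spectral bound and the peripheral spectrum of $A$ are
denoted by $R(\lambda,A):=(\lambda I-A)^{-1}$,
\begin{displaymath}
  \spb(A):=\sup\{\repart\lambda\colon\lambda\in\sigma(A)\}
  \quad\text{and}\quad
  \sper(A):=\sigma(A)\cap(\spb(A)+i\bbR).
\end{displaymath}
The following condition, which says that $\spb(A)$ is a \emph{dominant}
spectral value and that the rescaled semigroup is bounded, occurs
repeatedly:
\begin{equation}
  \label{eq:D}\tag{D}
  \sper(A)=\{\spb(A)\}
  \qquad\text{and}\qquad
  \sup_{t\geq 0}\bigl\|e^{t(A-\spb(A)I)}\bigr\|<\infty.
\end{equation}

\begin{theorem}
  \label{thm:main}
  Consider a real $C_0$-semigroup $(e^{tA})_{t\geq 0}$ on $C(K)$ such
  that $\spb(A)>-\infty$ and every point of $\sper(A)$ is a pole of
  $R(\phdot,A)$. The following are equivalent.
  \begin{enumerate}[\upshape (i)]
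  \item The semigroup is individually eventually strongly positive.
  \item Condition \eqref{eq:D} holds, and each $f>0$ admits a number
    $\lambda_0>\spb(A)$ with $R(\lambda,A)f\gg 0$ whenever
    $\spb(A)<\lambda\leq\lambda_0$.
  \item Condition \eqref{eq:D} holds, $\ker(\spb(A)I-A)$ is spanned by a
    function $u\gg 0$, and $\ker(\spb(A)I-A')$ contains a functional
    $\varphi\gg 0$.
  \item Condition \eqref{eq:D} holds, and the spectral projection $P$ of
    $A$ at $\spb(A)$ satisfies $P\gg 0$.
  \item As $t\to\infty$, the operators $e^{t(A-\spb(A)I)}$ have a strong
    limit $Q\gg 0$.
  \end{enumerate}
  In this case
  $Qf=Pf=\langle\varphi,u\rangle^{-1}\langle\varphi,f\rangle u$ for all
  $f\in C(K)$.
\end{theorem}

The equivalence of (i)--(iv) is \cite[Theorem~1.1]{DGK1}, and (v) comes
from \cite[Theorem~5.4]{DGK1}. Both results assume in addition that
$\sper(A)$ is finite. Note that the hypotheses allow $\sper(A)$ to be
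empty, so the proof has to show that (i) forces $\spb(A)\in\sigma(A)$.

The difficulty lies in drawing spectral conclusions from (i), because
none of the operators $e^{tA}$ with $t>0$ need be positive. In
\cite{DGK1} this takes two stages. First, the Pringsheim--Landau theorem
on singularities of Laplace transforms extends the integral formula for
the resolvent up to the spectral bound. This leads to
$\spb(A)\in\sigma(A)$ and to a comparison of the orders of the
peripheral poles; see \cite[Section~7]{DGK1}. Second, recurrence on a
torus and the stability theorem of Arendt--Batty and Lyubich--V\~u
\cite{AB,LV} show that the peripheral spectral projection is positive.
Its range is then made into a Banach lattice, on which the cyclicity
theorem for positive semigroups gives dominance.

A version for Banach lattices, under a smoothing assumption, is given in
\cite[Theorem~5.2]{DGK2}. The role of that assumption is examined in
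\cite{DG}, where $\spb(A)\in\sigma(A)$ is again taken from
\cite[Section~7]{DGK1}. The short proof of the equality of spectral and
growth bound in \cite{AG2} also rests on the extended integral formula.
The recent account in \cite[Theorem~13.1.1]{AGM} is for eventually norm
continuous semigroups whose generator has compact resolvent, neither of
which is assumed in Theorem~\ref{thm:main}.

We replace each of the two stages by one elementary observation.
Normalise the \emph{growth} bound, rather than the spectral bound, to be
zero. If $Av\ll 0$, then both $e^{\varepsilon t}e^{tA}v$ and
$e^{-\varepsilon t}e^{tA}v$ eventually decrease for small
$\varepsilon>0$, and this turns out to force exponential decay of the
semigroup. Hence the range of $A$ misses the open positive cone, and the
Hahn--Banach theorem provides $\varphi$. The second observation is that,
in the presence of $\varphi$, a real function with a periodic orbit
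cannot change sign. This gives dominance, geometric simplicity and the
eigenfunction $u$ all at once.

Section~\ref{sec:prelims} contains the only limit theorem we need,
together with its proof. The two observations are proved in
Section~\ref{sec:perron}. In Section~\ref{sec:proof} we obtain
Theorem~\ref{thm:main} by a single cycle of implications, and
Section~\ref{sec:final} comments on the hypotheses.

\section{Preliminaries}
\label{sec:prelims}
From semigroup theory we use only basic facts, for which we refer to
\cite[Chapter~II]{EN}. The growth bound $\gbd(A)$ is the infimum of all
$\omega\in\bbR$ for which $(e^{-\omega t}e^{tA})_{t\geq 0}$ is bounded.
We have $\spb(A)\leq\gbd(A)<\infty$ and
\begin{equation}
  \label{eq:laplace}
  R(\lambda,A)f=\int_0^\infty e^{-\lambda t}e^{tA}f\,dt
  \qquad\text{for $\repart\lambda>\gbd(A)$.}
\end{equation}
A real semigroup on $C(K)$ commutes with complex conjugation. The same
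is then true of $A$, and of $R(\lambda,A)$ for real $\lambda>\gbd(A)$.

\begin{remark}
  \label{rem:pole}
  If $\mu$ is a pole of $R(\phdot,A)$ of order $m\geq 1$, then
  $U:=\lim_{\lambda\to\mu}(\lambda-\mu)^mR(\lambda,A)$ is non-zero.
  Multiply the identity
  $(A-\mu I)R(\lambda,A)=(\lambda-\mu)R(\lambda,A)-I$ by
  $(\lambda-\mu)^m$ and let $\lambda\to\mu$. As $A$ is closed, we obtain
  $\im U\subseteq\ker(\mu I-A)$. Thus every pole is an eigenvalue. The
  spectral projection at $\mu$ is the residue of the resolvent, so it
  equals $U$ if $m=1$.
\end{remark}

The next proposition has nothing to do with positivity. Its second part
is a special case of the stability theorem in \cite{AB,LV}, and already
follows from Ingham's Tauberian theorem \cite{Ingham}. To keep the note
self-contained we include Ingham's Fourier argument; see also \cite{CS}.

\begin{proposition}
  \label{prop:limits}
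  Let $(e^{tA})_{t\geq 0}$ be a bounded $C_0$-semigroup on a complex
  Banach space. Suppose that $\sigma(A)\cap i\bbR=\{0\}$ and that $0$ is
  a pole of $R(\phdot,A)$ with spectral projection $P$.
  \begin{enumerate}[\upshape (i)]
  \item We have $\lambda R(\lambda,A)\to P\neq 0$ as
    $\lambda\downarrow 0$. Moreover, $\im P\subseteq\ker A$ and
    $\lambda PR(\lambda,A)=\lambda R(\lambda,A)P=P$ for all $\lambda>0$.
  \item For every vector $f$ we have $e^{tA}f\to Pf$ as $t\to\infty$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (i) Let $M:=\sup_{t\geq 0}\|e^{tA}\|$. By \eqref{eq:laplace} we have
  $\|\lambda R(\lambda,A)\|\leq M$ for $\lambda>0$, so the pole is
  simple. The assertions now follow from Remark~\ref{rem:pole}, since
  $P$ commutes with the resolvent.

  (ii) Put $y(t):=e^{tA}f-Pf$ for $t\geq 0$ and $y(t):=0$ for $t<0$.
  This function is bounded. Its Laplace transform
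  $H(\lambda)=R(\lambda,A)f-\lambda^{-1}Pf$ extends continuously to the
  closed right half plane, because the only singularity of the resolvent
  there is the simple pole at $0$.

  Choose $\psi\in C_c^\infty(\bbR)$ with $\psi(0)=1$ and set
  $k(r):=\frac{1}{2\pi}\int_\bbR e^{ir\xi}\psi(\xi)\,d\xi$. Then
  $k\in L^1(\bbR)$ and $\int_\bbR k(r)\,dr=1$. For
  $\delta,\varepsilon>0$, Fubini's theorem gives
  \begin{displaymath}
    \int_0^\infty\frac{1}{\delta}k\Bigl(\frac{t-s}{\delta}\Bigr)
    e^{-\varepsilon s}y(s)\,ds
    =\frac{1}{2\pi}\int_\bbR
    e^{it\xi}\psi(\delta\xi)H(\varepsilon+i\xi)\,d\xi.
  \end{displaymath}
  We let $\varepsilon\downarrow 0$ by dominated convergence and then
  apply the Riemann--Lebesgue lemma. For fixed $\delta$ this yields
  \begin{equation}
    \label{eq:smoothed}
    \int_\bbR k(r)y(t-\delta r)\,dr
    =\frac{1}{2\pi}\int_\bbR e^{it\xi}\psi(\delta\xi)H(i\xi)\,d\xi
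    \to 0\qquad\text{as $t\to\infty$.}
  \end{equation}
  The left hand side differs from $y(t)$ by
  $\int_\bbR k(r)\bigl(y(t)-y(t-\delta r)\bigr)\,dr$, and we have
  $\|y(t)-y(t-\delta r)\|\leq M\|e^{\delta|r|A}f-f\|$ whenever
  $\delta|r|\leq t$. As $y$ is bounded, the region $\delta|r|>t$
  contributes nothing in the limit $t\to\infty$. Hence
  \eqref{eq:smoothed} implies
  \begin{displaymath}
    \limsup_{t\to\infty}\|y(t)\|
    \leq M\int_\bbR|k(r)|\,\bigl\|e^{\delta|r|A}f-f\bigr\|\,dr.
  \end{displaymath}
  By dominated convergence the right hand side tends to $0$ as
  $\delta\downarrow 0$.
\end{proof}

\section{The spectral bound and Perron--Frobenius properties}
\label{sec:perron}
Throughout this section $(e^{tA})_{t\geq 0}$ is an individually
eventually strongly positive semigroup on $E=C(K)$ with
$\spb(A)>-\infty$. These properties persist if a real multiple of $I$ is
added to $A$. We make no assumption about poles.

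We begin by noting that one strongly positive orbit controls all others.
The same comparison is used in \cite[Lemma~4.9(i)]{DGK1}.

\begin{lemma}
  \label{lem:orbit}
  If some $w\gg 0$ has a bounded orbit, then $(e^{tA})_{t\geq 0}$ is
  bounded.
\end{lemma}
\begin{proof}
  Given $f\in E_\bbR$, choose $c>0$ with $cw\pm f\gg 0$. Then
  $|e^{tA}f|\leq ce^{tA}w$ for all large $t$, so the orbit of $f$ is
  bounded. Now apply the uniform boundedness principle.
\end{proof}

The key step is the construction of a positive eigenfunctional. For
positive semigroups on $C(K)$ its existence is classical; see
\cite[Section~B-III-1]{Nagel}, and \cite{Groh} for unital
$C^*$-algebras. It is also well known that a positive semigroup on
$C(K)$ is exponentially stable if $Av\ll 0$ for some $v\gg 0$ in $D(A)$;
see \cite{GM} for criteria of this type. In the argument below nothing
is known about the sign of $v$, which is why two exponential weights
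appear.

\begin{proposition}
  \label{prop:functional}
  We have $\spb(A)=\gbd(A)\in\sigma(A)$, and $\ker(\spb(A)I-A')$
  contains a functional $\varphi\gg 0$.
\end{proposition}
\begin{proof}
  Since $-\infty<\spb(A)\leq\gbd(A)<\infty$, we may assume that
  $\gbd(A)=0$. We first show that no $v\in D(A)\cap E_\bbR$ satisfies
  $Av\ll 0$. Suppose that $v$ does, and choose $\varepsilon>0$ so small
  that $Av\pm\varepsilon v\ll 0$. There is then a time $t_0$ such that,
  for both signs,
  \begin{displaymath}
    \frac{d}{dt}\bigl(e^{\pm\varepsilon t}e^{tA}v\bigr)
    =e^{\pm\varepsilon t}e^{tA}(Av\pm\varepsilon v)\ll 0
    \qquad\text{for all $t\geq t_0$.}
  \end{displaymath}
  Thus, for each $x\in K$, both functions
  $t\mapsto e^{\pm\varepsilon t}(e^{tA}v)(x)$ are strictly decreasing on
  $[t_0,\infty)$. The one with the minus sign tends to $0$ because
  $\gbd(A)=0$. It is therefore strictly positive, that is,
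  $e^{tA}v\gg 0$ for all $t\geq t_0$. The monotonicity of the one with
  the plus sign now shows that $w:=e^{t_0A}v\gg 0$ satisfies
  \begin{displaymath}
    0\leq e^{t(A+\varepsilon I)}w\leq w\qquad\text{for all $t\geq 0$.}
  \end{displaymath}
  Lemma~\ref{lem:orbit}, applied to $A+\varepsilon I$, gives
  $\gbd(A)\leq-\varepsilon$, a contradiction.

  Consequently the subspace $A(D(A)\cap E_\bbR)$ of $E_\bbR$ is disjoint
  from the non-empty open convex cone $\{f\colon f\gg 0\}$. By the
  Hahn--Banach theorem, some continuous real linear functional $\varphi$
  vanishes on the subspace and is strictly positive on the cone. Since
  $A$ is real, the complex linear extension of $\varphi$ vanishes on
  $\im A$. This means that $A'\varphi=0$. It also shows that $A$ is not
  surjective, so $0\in\sigma(A)$ and $\spb(A)=0$. Finally, as
  $e^{tA}f-f=A\int_0^te^{sA}f\,ds$, we have
  \begin{equation}
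    \label{eq:invariant}
    \langle\varphi,e^{tA}f\rangle=\langle\varphi,f\rangle
    \qquad\text{for all $f\in E$ and $t\geq 0$.}
  \end{equation}
  If $f>0$, then the left hand side is strictly positive for large $t$.
  Hence $\varphi\gg 0$.
\end{proof}

We turn to the peripheral eigenvalues. Comparing a modulus with its
image by means of an invariant functional is a standard device of
Perron--Frobenius theory; see \cite[Chapter~V]{Schaefer}, and
\cite[Section~4]{AG1} for a related use in the eventually positive
setting. Almost periodic orbits are exploited for positive operators in
\cite{LJ}. We apply the comparison to a \emph{real} periodic orbit, so
that eventual positivity is needed for just two functions at a time.

\begin{proposition}
  \label{prop:eigenvalues}
  If $\mu\in\sper(A)$ is an eigenvalue of $A$, then $\mu=\spb(A)$ and
  $\ker(\mu I-A)$ is spanned by a function $u\gg 0$.
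\end{proposition}
\begin{proof}
  We may assume that $\spb(A)=0$. Let $\varphi$ be the functional from
  Proposition~\ref{prop:functional}. We claim that a function
  $g\in E_\bbR$ with $e^{pA}g=g$ for some $p>0$ cannot change sign.
  Otherwise $|g|+g>0$ and $|g|-g>0$. If $t$ is a sufficiently large
  integer multiple of $p$, then
  \begin{displaymath}
    e^{tA}|g|\pm g=e^{tA}(|g|\pm g)\gg 0
  \end{displaymath}
  for both signs. Hence $e^{tA}|g|-|g|\gg 0$, which contradicts
  \eqref{eq:invariant} and proves the claim.

  Now let $Ah=\mu h$ with $h\neq 0$. As $\mu\in i\bbR$, there is $p>0$
  with $e^{p\mu}=1$. The real operator $e^{pA}$ fixes $h$, and thus both
  $\repart h$ and $\impart h$. These two functions do not change sign
  and are not both zero, so $\langle\varphi,h\rangle\neq 0$. From
  $\mu\langle\varphi,h\rangle=\langle\varphi,Ah\rangle=0$ we get
  $\mu=0$. We have also shown that $\varphi$ is injective on $\ker A$,
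  so $\ker A$ is one-dimensional. One of the functions $\pm\repart h$,
  $\pm\impart h$ is an element $u>0$ of $\ker A$, and taking $t$ large
  gives $u=e^{tA}u\gg 0$.
\end{proof}

\section{Projections, resolvents and semigroups}
\label{sec:proof}
It remains to link the five assertions of the main theorem. The argument
for ``(ii) $\Rightarrow$ (v)'' adapts an idea from
\cite[Lemma~4.9(ii)]{DGK1}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  After a rescaling we have $\spb(A)=0$. Whenever \eqref{eq:D} holds,
  $0$ belongs to $\sper(A)$ and is therefore a pole, so
  Proposition~\ref{prop:limits} applies.

  ``(i) $\Rightarrow$ (iii)'' Proposition~\ref{prop:functional} yields
  $\varphi$ and shows that $0\in\sper(A)$. All points of $\sper(A)$ are
  eigenvalues by Remark~\ref{rem:pole}. Hence, by
  Proposition~\ref{prop:eigenvalues}, $\sper(A)=\{0\}$ and $\ker A$ is
  spanned by some $u\gg 0$. The orbit of $u$ is constant, so the
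  semigroup is bounded by Lemma~\ref{lem:orbit}.

  ``(iii) $\Rightarrow$ (iv)'' Let $f\in E$. Since $A'\varphi=0$, we have
  $\langle\varphi,\lambda R(\lambda,A)f\rangle=\langle\varphi,f\rangle$
  for all $\lambda>0$. By Proposition~\ref{prop:limits}(i) it follows
  that $\langle\varphi,Pf\rangle=\langle\varphi,f\rangle$ and that $Pf$
  is a multiple of $u$. Therefore
  \begin{equation}
    \label{eq:rank-one}
    Pf=\frac{\langle\varphi,f\rangle}{\langle\varphi,u\rangle}\,u,
  \end{equation}
  which is strongly positive if $f>0$.

  ``(iv) $\Rightarrow$ (ii)'' If $f>0$, then the real functions
  $\lambda R(\lambda,A)f$ converge uniformly to $Pf\gg 0$ as
  $\lambda\downarrow 0$. They are thus strongly positive for all small
  $\lambda>0$.

  ``(ii) $\Rightarrow$ (v)'' By Proposition~\ref{prop:limits}(ii) it
  suffices to show that $P\gg 0$. For $f>0$ we have
  $Pf=\lim_{\lambda\downarrow 0}\lambda R(\lambda,A)f\geq 0$, so $P$ is
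  a positive operator. As $P\neq 0$ and the positive functions span $E$,
  there is $g>0$ with $Pg>0$. Given $f>0$, assertion (ii) provides
  $\lambda,c>0$ with $\lambda R(\lambda,A)f\geq cg$. Hence
  \begin{displaymath}
    Pf=\lambda PR(\lambda,A)f\geq cPg>0.
  \end{displaymath}
  We may thus apply (ii) to $Pf$, which gives
  $Pf=\mu R(\mu,A)Pf\gg 0$ for small $\mu>0$.

  ``(v) $\Rightarrow$ (i)'' If $f>0$, then the real functions $e^{tA}f$
  converge uniformly to $Qf\gg 0$. They are thus strongly positive for
  all large $t$.

  The formula for $Q$ and $P$ follows from
  Proposition~\ref{prop:limits}(ii) and \eqref{eq:rank-one}.
\end{proof}

\section{Final remarks on the hypotheses}
\label{sec:final}
The proof uses the assumption on poles in only two ways: the points of
$\sper(A)$ must be eigenvalues, and $\spb(A)$ must be a pole if it is a
spectral value. Theorem~\ref{thm:main} remains true under these two
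weaker conditions. The implication ``(i) $\Rightarrow$ (iii)'' needs
only the first of them.

Our arguments depend on strong positivity and on the fact that the
positive cone of $C(K)$ has interior points. They do not replace the
results of \cite[Section~7]{DGK1} and \cite{DGK2} on general Banach
lattices.

\end{document}
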